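\documentclass[twocolumn,groupedaddress]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Reflection and transmission of an optomechanical cavity at arbitrary single-photon coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuations of a movable mirror spoil the Lorentzian transmission of an
optical cavity once the single-photon coupling is no longer weak. We
consider a strong drive of constant power that is switched rapidly
between the two flanks of the resonance. From the full nonlinear master
equation we prove that the mean-field reflection and transmission
coefficients then become exact as the photon number $n$ grows, for every
coupling, mechanical damping and temperature, and for times as long as
any power of $n$. A symmetric cavity can thus be made to reflect only a
fraction $n^{-2/7+o(1)}$ of the light. We also prove that no coherent
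waveform whose peak and mean powers are comparable can improve on the
exponent $2/7$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Light stored in a cavity with a movable mirror pushes the mirror, and
the displaced mirror shifts the cavity resonance \cite{RMP}. The
reflected and transmitted beams are the most direct probe of this
interaction. Khan, Hou, Farooq and Yi \cite{Khan} calculated them by
factorizing the correlation between the field and the mirror position.
For mirror decay rates $\kappa_1,\kappa_2$ and
$\kappa=\kappa_1+\kappa_2$ they obtained
\begin{equation}
T_{\rm mf}(u)=\frac{4\kappa_1\kappa_2}{\kappa^2+u^2},\qquad
R_{\rm mf}(u)=1-T_{\rm mf}(u),
\label{mf}
\end{equation}
where $u$ is the detuning of the laser from the displaced resonance.
Their derivation is restricted to weak coupling.

Beyond weak coupling, the response to a weak drive is known to all
orders in the coupling \cite{Rabl,Nunnenkamp}, and the scattering of
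one and two photons has been solved \cite{Liao}. The resonance breaks up
into Franck--Condon sidebands and its height drops. Thermal motion also
broadens the line, as observed in Ref.~\cite{Leijssen}. Stronger drives
have been studied numerically \cite{Nunnenkamp,Kronwald}, by
perturbation theory or truncation around the linearized model
\cite{Lemonde,Askari}, and by eliminating a fast cavity \cite{Clarke}.
A separate line of work applies Kapitza's dynamical stabilization
\cite{Kapitza} to optomechanics. Power modulation can stabilize an
unstable mechanical equilibrium \cite{Seok}, frequency modulation can
extend the stable region of the linearized model \cite{Wang}, and a
switched detuning has been proposed for mechanical squeezing \cite{Li}.
We take the idea of modulating the drive from these papers.

In this work we obtain the reflection and transmission of a strongly
driven cavity at arbitrary coupling, with error bounds and without
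factorization or linearization. We show that switching the detuning
between $+\delta$ and $-\delta$ restores Eq.~(\ref{mf}) at high power.
In particular, the transmission of a symmetric cavity can approach one
however strongly it is suppressed under weak driving. We then show that
shot noise limits this approach for all waveforms with comparable peak
and mean powers, and that the switched drive attains the limiting
exponent. To our knowledge neither result has been obtained before.

Section II sets out the model and the moment equations. Section III
constructs the drive and derives the reflection and transmission
coefficients. Section IV proves the lower bound on the reflection and
discusses the results, and Section V concludes.

\section{Theoretical framework}

The cavity mode $a$ has frequency $\omega_c$ and the mirror mode $b$ has
frequency $\omega_m$. We write $\hat n=a^\dagger a$, $x=b+b^\dagger$ and
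$p=i(b^\dagger-b)$, so that $[x,p]=2i$. A coherent field $\alpha(t)$
enters through the first mirror. In the frame rotating at $\omega_c$,
with $\hbar=1$,
\begin{equation}
H=\omega_m b^\dagger b-g\hat n x
+i\sqrt{2\kappa_1}\,(\alpha a^\dagger-\alpha^*a),
\end{equation}
where $g>0$ is the single-photon coupling rate. In normally ordered
averages the output fields are \cite{Collett}
\begin{equation}
a_R=\sqrt{2\kappa_1}\,a-\alpha,\qquad a_T=\sqrt{2\kappa_2}\,a,
\label{io}
\end{equation}
and the intensity coefficients are
$R=\langle a_R^\dagger a_R\rangle/|\alpha|^2$ and
$T=\langle a_T^\dagger a_T\rangle/|\alpha|^2$.

The drive can be absorbed into the loss term by defining
\begin{equation}
z(t)=\sqrt{2\kappa_1}\,\alpha(t)/\kappa,\qquad a_z=a-z(t).
\end{equation}
With $\mathcal L[o]\rho=o\rho o^\dagger-\frac12[o^\dagger o,\rho]_+$,
where $[\,,]_+$ is the anticommutator, the master equation is
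\begin{equation}
\begin{aligned}
\dot\rho={}&-i[\omega_mb^\dagger b-g\hat nx,\rho]
+2\kappa\mathcal L[a_z]\rho\\
&+2\gamma(n_{\rm th}+1)\mathcal L[b]\rho
+2\gamma n_{\rm th}\mathcal L[b^\dagger]\rho .
\end{aligned}
\label{me}
\end{equation}
Here $\gamma\ge0$ is the mechanical damping rate and $n_{\rm th}\ge0$
the bath occupation. For $\gamma=0$ and a monochromatic drive this is
the master equation of Ref.~\cite{Khan}. Initially the cavity is in a
coherent state $|z_0\rangle$ and the mirror is in its thermal state
displaced by $\beta_0$. As usual, Eq.~(\ref{me}) is understood as the
limit of its Fock-space truncations.

Drive and loss together act on an observable $F$ as
\begin{equation}
2\kappa\mathcal L^\dagger[a_z]F
=\kappa\big(a_z^\dagger[F,a]+[a^\dagger,F]a_z\big).
\label{adj}
\end{equation}
The factorial moments $m_k=\langle a^{\dagger k}a^k\rangle$ therefore
obey
\begin{equation}
\dot m_k=k\kappa\big(|z|^2m_{k-1}-m_k
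-\langle a^{\dagger k-1}a_z^\dagger a_za^{k-1}\rangle\big).
\label{mom}
\end{equation}
Let $\bar n(t)$ solve $\dot{\bar n}=\kappa(|z|^2-\bar n)$ with
$\bar n(0)=|z_0|^2$. The last average in Eq.~(\ref{mom}) is nonnegative,
so induction on $k$ gives
\begin{equation}
m_k(t)\le\bar n(t)^k .
\label{mk}
\end{equation}
The mirror is a linear oscillator forced by $\hat n$, so its moments are
finite too.

\section{Stabilized steady state solution}

We fix the parameters of Eq.~(\ref{me}), none of which need be small,
and numbers $0<\varepsilon\le1/21$, $\delta_0>0$ and $B>0$. The large
parameter is the intended photon number $n$. All estimates in this
section hold for large $n$, uniformly in the range
\begin{equation}
\kappa n^{-1/7+\varepsilon}\le\delta\le\delta_0,\qquad
0\le\kappa t\le n^B .
\label{range}
\end{equation}

Let $\sigma(\tau)=\pm1$ be a periodic square wave, to be chosen below,
and set
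\begin{equation}
u(t)=\delta\,\sigma(\Omega t),\qquad
\Omega=(4g^2\omega_mn\delta)^{1/4}.
\end{equation}
We take $z_0=\sqrt n$ and the constant-power drive
\begin{equation}
\begin{aligned}
z&=\sqrt n\,(1+iu/\kappa)\,e^{i\theta},\\
\dot\theta&=g(\beta+\beta^*)+u,\\
\dot\beta&=-(\gamma+i\omega_m)\beta+ign,
\end{aligned}
\label{drive}
\end{equation}
with $\theta(0)=0$ and $\beta(0)=\beta_0$. No measurement or feedback is
involved. If $\beta_0$ is the equilibrium value, the laser is
monochromatic between switches, and the classical state is the steady
state of Ref.~\cite{Khan} at detuning $\pm\delta$. The phase jump at
each switch leaves the classical field undisturbed.

We substitute $a=e^{i\theta}(\sqrt n+d)$ and $b\to\beta+b$. This changes
$\mathcal L[a_z]$ and the Hamiltonian in Eq.~(\ref{me}) into
$\mathcal L[d]$ and
\begin{equation}
H'=u\,d^\dagger d+\omega_mb^\dagger b-gx(\hat n-n),
\end{equation}
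and keeps the mechanical dissipators. Write $d=(X+iY)/2$ and introduce
\begin{equation}
Z=X+\frac{Y^2}{4\sqrt n},\qquad
\hat n-n=\sqrt n\,Z+\frac{X^2-2}{4}.
\label{Z}
\end{equation}
The pair $(Z,Y)$ is obtained from $(X,Y)$ by a unitary generated by
$Y^3$. It follows the curvature of the circle $|a|^2=n$.

With $L=n^\varepsilon$ we define scaled operators $w_j$ by
\begin{equation}
\begin{aligned}
Y&=\frac{L\Omega}{\delta}\,w_1,&
x&=L\sqrt{\frac{\omega_m}{\delta}}\,w_2,\\
p&=\frac{L\Omega}{\sqrt{\omega_m\delta}}\,w_3,&
Z&=L\,w_4 .
\end{aligned}
\label{scale}
\end{equation}
Then $[w_4,w_1]=[w_2,w_3]=ih$ and $X=Lw_X$, where
\begin{equation}
h=\frac{2\delta}{\Omega L^2},\quad w_X=w_4-\mu w_1^2,\quad
\mu=\frac{gL\sqrt{\omega_m}}{2\delta^{3/2}} .
\end{equation}
Up to a constant, the Hamiltonian is exactly
\begin{equation}
\begin{aligned}
hH'={}&\Omega K_2-\frac{\mu\delta^2}{\Omega}\,w_2
\Big(w_X^2-\frac{2}{L^2}\Big)\\
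&+\frac{\sigma\delta^2w_X^2+\omega_m^2w_2^2}{2\Omega},\\
K_2={}&\tfrac12\sigma w_1^2+\tfrac12w_3^2-w_2w_4 .
\end{aligned}
\label{hH}
\end{equation}
Put $\eta=n^{-\varepsilon/4}$. In the range (\ref{range}) we have
$\mu\ge1$ and
\begin{equation}
\begin{aligned}
\mu/\Omega&=O(n^{-3\varepsilon/4}),\\
\mu^3\delta^2/\Omega^2&=O(n^{-1/14}),\\
\mu^2\delta^2/\Omega&=O(n^{3\varepsilon/4-1/14}).
\end{aligned}
\label{orders}
\end{equation}
These three quantities are $O(\eta^3)$, and so are $1/L$, $\Omega h$ and
$hL\mu$.

We now pass to phase space. Let $Q_t(w)$ be the Husimi function of
$\rho$ for the pairs $(w_4,w_1)$ and $(w_2,w_3)$. It is a probability
density, and its marginal in $w_j$ is the quantum distribution of $w_j$
convolved with a Gaussian of variance $h/2$. The integral $\int fQ_t$ is
the expectation of the antinormally ordered operator with symbol $f$.
Multiplying that operator by $w_j$ on the left or right changes its
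symbol to \cite{Gardiner}
\begin{equation}
w_jf-\frac h2\,\partial_jf\pm\frac{ih}2\{w_j,f\},
\label{rule}
\end{equation}
with Poisson brackets $\{w_4,w_1\}=\{w_2,w_3\}=1$. The optical
dissipator can be written as
\begin{equation}
\begin{aligned}
2\kappa\mathcal L^\dagger[d]F={}&-\frac\kappa4\big([X,[X,F]]+[Y,[Y,F]]\big)\\
&+\frac{i\kappa}4\big([X,[F,Y]]_+-[Y,[F,X]]_+\big).
\end{aligned}
\end{equation}
A commutator with $X$ costs a factor $hL\mu$ and one with $Y$ a factor
$2/L$, so the first line is small. The second line gives
$-\kappa(w_1\partial_1+w_4\partial_4+\mu w_1^2\partial_4)$, with
corrections $O(h\mu)$. Likewise the mechanical dissipators give
$-\gamma(w_2\partial_2+w_3\partial_3)$, with corrections $O(L^{-2})$.
The Hamiltonian gives $\{f,hH'\}$, with corrections $O(\Omega h)$. Thus
$\frac{d}{dt}\int fQ_t=\int(\partial_tf+\mathcal Af+\mathcal Ef)Q_t$
holds exactly, where
\begin{equation}
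\begin{aligned}
\mathcal Af={}&\Omega\{f,K\}-\kappa(w_1\partial_1+w_4\partial_4)f\\
&-\gamma(w_2\partial_2+w_3\partial_3)f,\\
K={}&K_2-\frac{\kappa\mu}{3\Omega}\,w_1^3
-\frac{\mu\delta^2}{\Omega^2}\,w_2w_X^2 .
\end{aligned}
\label{A}
\end{equation}
The remainder $\mathcal E$ contains only derivatives of orders one to
five, multiplied by polynomials with coefficients $O(\eta^3)$. The
coefficients of $K-K_2$ are also $O(\eta^3)$, but they are multiplied by
$\Omega$ and must be kept.

Next we choose the square wave. In the time $\tau=\Omega t$, the
Hamiltonian $K_2$ generates $w=(y,y',y'',y''')$ with
\begin{equation}
y''''=\sigma(\tau)\,y .
\label{y4}
\end{equation}
For either constant sign this has exponentially growing solutions. Let
$M\ge2+1/\varepsilon$ be an integer. We show that some square wave gives
Floquet multipliers $e^{\pm2\pi i\nu_1}$ and $e^{\pm2\pi i\nu_2}$ with
\begin{equation}
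0<M\nu_1<\nu_2<1/M .
\label{nonres}
\end{equation}

Let $\sigma$ have period $P$, mean $\bar\sigma\in[-\frac12,\frac12]$ and
Fourier coefficients $\sigma_j$. Put $s=2\pi\tau/P$ and
$\ell=(P/2\pi)^4$. Then $e^{2\pi i\nu}$ is a multiplier if
$(\nu-i\partial_s)^4-\ell\sigma$ has a zero eigenvalue on
$2\pi$-periodic functions. For small $\nu$ and $\ell$ its lowest
eigenvalue $E$ is simple. It is analytic in $(\nu,\ell)$ uniformly in
$\bar\sigma$ \cite{Kato}, even in $\nu$, and continuous in $\bar\sigma$.
Second-order perturbation theory gives
\begin{equation}
E=\nu^4-\ell\bar\sigma
-\ell^2\sum_{j\ne0}\frac{|\sigma_j|^2}{(j+\nu)^4-\nu^4}+O(\ell^3).
\end{equation}
Expanding in $\nu$, we find
\begin{equation}
\begin{aligned}
E&=E_0-E_2\nu^2+[1+O(\ell^2)]\,\nu^4,\\
E_0&=-\ell\bar\sigma+O(\ell^2),\\
E_2&=10\,\ell^2\sum_{j\ne0}|\sigma_j|^2j^{-6}+O(\ell^3).
\end{aligned}
\end{equation}
Fix $\ell$ small, so that $0<2E_2<M^{-2}$ for all allowed $\bar\sigma$.
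Since $E_0$ changes sign with $\bar\sigma$, we can make it positive and
as small as we like. Then $E$ is positive at $\nu^2=0$ and $2E_2$, and
negative at $\nu^2=2E_0/E_2$ and $E_2/2$. The two zeros so obtained
satisfy Eq.~(\ref{nonres}) once $E_0$ is small enough. This square wave
depends only on $\varepsilon$.

The nonlinear part of $K$ is handled by Birkhoff's normal form
\cite{Arnold}. The multipliers are distinct and lie on the unit circle.
Hence a periodic linear canonical transformation gives complex
amplitudes with $v_j'=-i\varpi_jv_j$, where $\varpi_j=\pm2\pi\nu_j/P$.
Write $K=K_2+\sum_{j=3}^5\eta^{j-2}K_j$, where $K_j$ is homogeneous of
degree $j$ with bounded coefficients. A monomial
$c(\tau)v^l\bar v^{\,l'}$, with multi-indices $l,l'$, is removed by the
generating function $\chi(\tau)v^l\bar v^{\,l'}$ if
\begin{equation}
\chi'-i\varpi\cdot(l-l')\,\chi=c(\tau).
\end{equation}
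By Eq.~(\ref{nonres}), $k_1\nu_1+k_2\nu_2$ is not an integer for
integers with $0<|k_1|+|k_2|\le M$. A bounded periodic solution
therefore exists whenever $l\ne l'$ and the degree is at most $M$.

After these terms are removed degree by degree, the Hamiltonian depends
on $v$ only through $|v_1|^2$ and $|v_2|^2$, up to order $\eta^{M-2}$.
We express $|v_1|^2+|v_2|^2$ in the original variables and truncate at
that order. The result is a polynomial $V(w,\tau)$, periodic, continuous
and piecewise smooth in $\tau$, whose coefficients satisfy
\begin{equation}
V=V_2+O(\eta),\qquad\partial_\tau V+\{V,K\}=O(\eta^{M-1}).
\label{V}
\end{equation}
Here $V_2$ is a positive definite quadratic form independent of $n$. Our
choice of $M$ ensures $\Omega\eta^{M-1}=O(\eta)$.

To include the damping, define
\begin{equation}
\tilde w=w-\frac{\kappa-\gamma}{2\Omega}\,(0,\,w_1,\,0,\,-w_3).
\end{equation}
Substitution shows that the flow of $\mathcal A$ is, in the variables
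$\tilde w$, the Hamiltonian flow of $\Omega K(\tilde w)$ plus the
isotropic damping $-\frac12(\kappa+\gamma)\tilde w$, with an error
$O(\eta^3)$. For example,
$\dot{\tilde w}_1=\Omega w_2-\kappa w_1
=\Omega\tilde w_2-\frac12(\kappa+\gamma)\tilde w_1$. Thus
$U(w,t)=V(\tilde w,\Omega t)$ satisfies
\begin{equation}
(\partial_t+\mathcal A)U=-(\kappa+\gamma)U+O(\eta)
\label{U}
\end{equation}
on bounded sets. Cavity loss damps both modes even if $\gamma=0$.

We can now confine the quantum state. Fix a ball $\mathcal B$ about the
origin with $V_2\ge3$ on its boundary. For an integer $j\ge6$, let
$\Phi(U)$ rise from $0$ at $U\le1$ to $1$ at $U\ge2$, with
$\Phi'\propto\psi^j$ and $\psi=\max[(U-1)(2-U),0]$. Its first five
derivatives are $O(\psi^{j-4})$. Set $f=\Phi(U)$ in $\mathcal B$ and
$f=1$ outside. Equation (\ref{U}) and the bound on $\mathcal E$ give,
everywhere,
\begin{equation}
\begin{aligned}
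(\partial_t+\mathcal A+\mathcal E)f
&\le-C_1\psi^j+C_2\eta^3\psi^{j-4}\\
&\le C_3\,\eta^{3j/4},
\end{aligned}
\label{conf}
\end{equation}
with positive constants $C_i$. The second inequality holds because the
first bound is positive only if $\psi^4<C_2\eta^3/C_1$.

Initially $Y,x,p,Z$ have bounded moments, and every scale in
Eq.~(\ref{scale}) is at least of order $L$. Hence $\int fQ_0$ is smaller
than any inverse power of $n$. Since $j$ is arbitrary, integration of
Eq.~(\ref{conf}) shows that the same is true of the weight of $Q_t$
outside $\mathcal B$, for all $\kappa t\le n^B$. By Eq.~(\ref{mk}), each
moment of $w_1$ and $w_4$ is bounded by some power of $n$. The
Cauchy--Schwarz inequality then makes the exterior of $\mathcal B$
negligible in these moments, so they are all $O(1)$. Therefore
\begin{equation}
\begin{aligned}
\langle Y^2\rangle&=O(L^2\Omega^2/\delta^2),\qquad
\langle Z^2\rangle=O(L^2),\\
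\langle X^2\rangle&=O(L^2\mu^2)=O(n^{3/7+\varepsilon}).
\end{aligned}
\end{equation}
It follows from Eq.~(\ref{Z}) that
$\langle\hat n\rangle=n+O(n^{1/2+\varepsilon})$, and also that
\begin{equation}
\mathcal N\equiv\frac{\langle d^\dagger d\rangle}{n}
=O\Big(\frac{n^{2\varepsilon}}{\sqrt{n\delta^3}}\Big)
=O(n^{-2/7+\varepsilon/2}).
\label{N}
\end{equation}

Equations (\ref{io}) and (\ref{drive}) give the output fields as
\begin{equation}
\begin{aligned}
\frac{a_T}{\alpha}&=\frac{2\sqrt{\kappa_1\kappa_2}}{\kappa+iu}
\Big(1+\frac d{\sqrt n}\Big),\\
\frac{a_R}{\alpha}&=\frac{2\kappa_1}{\kappa+iu}
\Big(1+\frac d{\sqrt n}\Big)-1 .
\end{aligned}
\end{equation}
Their mean-square deviations from the mean-field amplitudes are at most
$\mathcal N$ and $4\mathcal N$. For the intensities we obtain
\begin{equation}
T(t)=\frac{4\kappa_1\kappa_2}{\kappa^2+\delta^2}
+O(n^{-1/2+\varepsilon})
\label{T}
\end{equation}
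and, by the triangle inequality,
\begin{equation}
\left|\sqrt{R(t)}
-\sqrt{\frac{(\kappa_1-\kappa_2)^2+\delta^2}{\kappa^2+\delta^2}}\right|
\le2\sqrt{\mathcal N}.
\label{R}
\end{equation}

\section{Results and discussions}

Our first result is Eqs.~(\ref{N}), (\ref{T}) and (\ref{R}). Under the
drive (\ref{drive}) they hold throughout the range (\ref{range}), for
every coupling, damping and temperature. For a symmetric cavity and
$\delta=\kappa n^{-1/7+\varepsilon}$ they give
\begin{equation}
R(t)=[1+o(1)]\,n^{-2/7+2\varepsilon},\qquad T(t)\to1 .
\label{upper}
\end{equation}

Our second result is that this exponent is optimal. Consider any
waveform on $[0,t_1]$ such that, for a fixed $0<q\le1$,
\begin{equation}
|z|^2\le n,\quad\int_0^{t_1}\!|z|^2dt\ge qnt_1,\quad
\kappa t_1\ge\ln n .
\label{class}
\end{equation}
Let $|z_0|^2\le n$ and $\beta_0=O(n)$, and put
$D(t)=\langle a_z^\dagger a_z\rangle$. We prove that, for large $n$,
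\begin{equation}
\bar R\equiv\frac{\int_0^{t_1}D\,dt}{\int_0^{t_1}|z|^2dt}
\ \ge\ R_*\equiv c_0\Big(\frac{g^2\omega_m}{\kappa^3n}\Big)^{2/7},
\label{lower}
\end{equation}
where $c_0>0$ depends only on $q$ and $\gamma/\kappa$. For a symmetric
cavity $a_R=\sqrt\kappa\,a_z$ and $|\alpha|^2=\kappa|z|^2$, so $\bar R$
is exactly the fraction of photons reflected. For any cavity,
Eq.~(\ref{mom}) with $k=1$ bounds the transmitted fraction by
$T_{\rm mf}(0)[1-\bar R+1/(q\kappa t_1)]$.

The reason for the bound is that low reflection requires a sharp optical
phase. The phase a short time ahead depends, through the mirror, on the
present photon number, and cavity loss prevents that number from being
sharp. In the proof we use the undisplaced variables of Section II, and
$C$ denotes constants that depend only on $q$ and $\gamma/\kappa$.

We first bound the skew information \cite{Wigner}
$I=\|[a,\sqrt\rho\,]\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt
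norm. The argument is a variant of the quantum de Bruijn relation
\cite{Koenig}. If $\rho$ has eigenvalues $p_i$, then
\begin{equation}
-{\rm Tr}(\mathcal L[a]\rho\,\ln\rho)
=\sum_{ij}|a_{ij}|^2p_j\ln\frac{p_j}{p_i}
\ge I-\langle[a,a^\dagger]\rangle,
\end{equation}
because $s\ln(s/s')\ge(\sqrt s-\sqrt{s'})^2+s-s'$. The same inequality
applies to $b$ and $b^\dagger$, and Hamiltonian terms, including the
drive, do not change the entropy $S$. Hence
\begin{equation}
\dot S\ge2\kappa(I-1)-2\gamma .
\end{equation}
This holds in every Fock truncation, where $[a,a^\dagger]\le1$ and
$[b,b^\dagger]\le1$. Its time integral survives the limit by Fatou's
lemma.

The phonon number $n_b$ obeys
$\dot n_b\le g\langle\hat n^2\rangle^{1/2}(4n_b+2)^{1/2}
+2\gamma n_{\rm th}$, so $n_b=O(n^2(1+\kappa t)^2)$. Thermal states
maximize the entropy at given occupations, which gives
$S(t_1)\le3\ln n+2\ln(1+\kappa t_1)+O(1)\le4\kappa t_1$. Consequently
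\begin{equation}
\frac1{t_1}\int_0^{t_1}I\,dt\le3+\frac\gamma\kappa .
\label{I}
\end{equation}

We also need the photon statistics. By Eq.~(\ref{mom}), the deficit
$\tilde D=\bar n-\langle\hat n\rangle$ equals
$\kappa\int_0^te^{-\kappa(t-s)}D(s)\,ds$, so $\int\tilde D\le\int D$.
Equation (\ref{mk}) implies
$\langle e^{s\hat n}\rangle\le\exp[\bar n(e^s-1)]$ for $s\ge0$. Taking
$s=n^{-1/2}$ gives
\begin{equation}
\langle e^{(\hat n-\bar n)/\sqrt n}\rangle\le e,\qquad
\langle|\hat n-\bar n|\rangle\le2\sqrt n+\tilde D .
\label{tail}
\end{equation}

Suppose now that $\bar R<R_*$. For constants $0<c_1\le1$ and
$\Lambda>0$, to be chosen last, put
\begin{equation}
k=\lceil c_1R_*^{-1/2}\rceil,\qquad
t_w=\Big(\frac{3\Lambda}{g^2\omega_mk\sqrt n}\Big)^{1/3}.
\label{ktw}
\end{equation}
These are of order $n^{1/7}$ and $n^{-3/14}$, so $kt_w\to0$. The
inequality $|z|^2\ge qn/2$ holds on a fraction at least $q/2$ of
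$[0,t_1]$. By Markov's inequality we can therefore choose a window
$[t_0,t_0+t_w]$ such that
\begin{equation}
|z(t_0)|^2\ge\frac{qn}2,\quad I(t_0)\le C,\quad D+\tilde D\le CR_*n,
\label{good}
\end{equation}
where the last bound holds at both ends and on average over the window.
At both ends,
$\big||z|-\sqrt{\bar n}\big|\le\sqrt D+\sqrt{\tilde D}\le C\sqrt{R_*n}$.
In particular $n_0=\bar n(t_0)\ge qn/3$. Within the window $\bar n$
changes by at most $\kappa nt_w=o(n/k)$.

Let $A=a/\sqrt{n_0}$. On photon numbers up to $n_0(1+1/k)$, the powers
$A^j$ with $j\le k$ have norm at most $\sqrt e$. Larger photon numbers
$m$ contribute less than any inverse power of $n$ to the averages below.
Indeed, by Eq.~(\ref{tail}) their probabilities are at most
$\exp[1-(m-\bar n)/\sqrt n]$, the matrix elements grow only at the rate
$k/n_0\ll n^{-1/2}$ in the exponent, and $n_0/k$ exceeds $\sqrt n$ by a
power of $n$. We may thus treat $A^j$ as bounded.

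On the window we follow the operator
\begin{equation}
\Theta=WA^k,\qquad W=e^{i\lambda\hat n}e^{i(\xi x+\zeta p)},
\end{equation}
where $\xi,\zeta,\lambda$ vanish at $t_0+t_w$ and obey
\begin{equation}
\begin{aligned}
\dot\xi&=\gamma\xi+\omega_m\zeta-gk,\\
\dot\zeta&=\gamma\zeta-\omega_m\xi,\qquad\dot\lambda=-2g\zeta .
\end{aligned}
\label{char}
\end{equation}
Integrating backwards gives
$\lambda=\frac13g^2\omega_mk(t_0+t_w-t)^3[1+o(1)]$, so that
$\lambda(t_0)=[1+o(1)]\Lambda/\sqrt n$. At the final time $\Theta=A^k$.
The identity $a^k-z^k=\sum_{j<k}z^{k-1-j}a^ja_z$ and Eq.~(\ref{good})
give
\begin{equation}
|\langle\Theta\rangle_{t_0+t_w}|\ge1-Cc_1-o(1).
\label{end}
\end{equation}

The interaction contributes
$i[-g\hat nx,\Theta]=ig(2\zeta\hat n+kx+2k\zeta)\Theta$ to the equation
of motion. Equations (\ref{char}) cancel the terms $x\Theta$, $p\Theta$
and $\hat n\Theta$ that come from this commutator, from the free damped
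mirror and from $\partial_t\Theta$. What remains is $\Theta$ times a
scalar with real part $-\gamma(2n_{\rm th}+1)(\xi^2+\zeta^2)$. Since
$a\Theta=e^{i\lambda}\Theta a$, Eq.~(\ref{adj}) contributes
\begin{equation}
\kappa(1-e^{i\lambda})(e^{-i\lambda}\bar n-|z|^2)\,\Theta+J,
\label{opt}
\end{equation}
where
\begin{equation}
\begin{aligned}
J={}&\kappa(1-e^{i\lambda})\big[a_z^\dagger\Theta a_z
+e^{-i\lambda}(\hat n-\bar n)\Theta\big]\\
&-\kappa k\,n_0^{-1/2}\,WA^{k-1}a_z .
\end{aligned}
\end{equation}
The scalar in Eq.~(\ref{opt}) has real part
$-\kappa(1-\cos\lambda)(\bar n+|z|^2)\le0$. Hence
$|\langle\Theta\rangle|$ grows at a rate of at most
$|\langle J\rangle|$.

The operator $\Theta$ lowers the photon number by exactly $k$, so
$|\langle(\hat n-\bar n)\Theta\rangle|
\le C(\langle|\hat n-\bar n|\rangle+k)$. With Eq.~(\ref{tail}) and
$D\le4n$ we find
\begin{equation}
|\langle J\rangle|\le\frac{C\kappa\Lambda}{\sqrt n}
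\big(D+\tilde D+\sqrt n\big)+C\kappa k .
\end{equation}
Its integral over the window is at most
$C\Lambda\kappa t_wR_*\sqrt n+o(1)$. Using Eqs.~(\ref{ktw}) and
(\ref{end}) and the definition of $R_*$, we obtain
\begin{equation}
|\langle\Theta\rangle_{t_0}|\ge1-Cc_1
-C\Lambda^{4/3}c_1^{-1/3}c_0^{7/6}-o(1).
\label{big}
\end{equation}

On the other hand,
$[a,\rho]=[a,\sqrt\rho\,]\sqrt\rho+\sqrt\rho\,[a,\sqrt\rho\,]$ implies
$|\langle[\Theta,a]\rangle|\le C\sqrt I\le C$ at time $t_0$. This
commutator equals $(1-e^{i\lambda})(z\Theta+\Theta a_z)$, so
Eq.~(\ref{good}) gives
\begin{equation}
|\langle\Theta\rangle_{t_0}|\le C/\Lambda+o(1).
\label{small}
\end{equation}
If we choose $\Lambda$ large, then $c_1$ small and finally $c_0$ small,
Eqs.~(\ref{big}) and (\ref{small}) contradict each other for large $n$.
This proves Eq.~(\ref{lower}).

Let $\bar R_{\min}$ be the infimum of the fraction reflected by a
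symmetric cavity over the waveforms (\ref{class}) and the initial states
allowed there, for a duration $\ln n\le\kappa t_1\le n^B$. The drive
(\ref{drive}) belongs to this class after $n$ is rescaled by
$1+\delta^2/\kappa^2$. Since $\varepsilon$ in Eq.~(\ref{upper}) is
arbitrarily small,
\begin{equation}
\bar R_{\min}=n^{-2/7+o(1)}
\end{equation}
for every $g>0$, $\gamma\ge0$ and $n_{\rm th}\ge0$.

The lower bound includes a monochromatic drive applied to an empty
cavity for an arbitrarily long time. The zero of the reflection
predicted by Eq.~(\ref{mf}) is therefore not reached at high power,
however weak the coupling. The upper bound may be compared with the
weak-drive result of Ref.~\cite{Nunnenkamp}. For $n_{\rm th}=0$ and
$\gamma\ll\kappa$, the transmission there is a sum of copies of
$T_{\rm mf}$ spaced by $\omega_m$, with Poisson weights of mean
$g^2/\omega_m^2$. Its maximum tends to zero as $g$ grows, whereas
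Eq.~(\ref{upper}) gives $T\to1$ at any fixed $g$. The scales
(\ref{scale}) suggest motional narrowing as the explanation. The
frequency shift $gx$ need not be smaller than the linewidth, but it
oscillates at a rate of order $\Omega$, so little phase accumulates.

The initial state of Section III can be prepared from an empty cavity by
a pulse that raises the classical amplitude linearly to $\sqrt n$ in a
short time $t_p$. In the frame of the classical trajectory, the
generator applied to the initial state has trace norm $O(\sqrt n)$, so
the preparation error is $O(\sqrt n\,t_p)$. The moments obey
$m_k\le(\kappa\int|z|dt)^{2k}=O(n^k)$. If $t_p$ is a sufficiently high
inverse power of $n$, Eqs.~(\ref{N})--(\ref{R}) are unaffected. The
pulse exceeds the running power, but its $O(n/t_p)$ photons are a
negligible part of the total for a run with $B$ large enough.

The results have several limitations. They are asymptotic, and we have
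not estimated the power at which they set in or the tolerance on the
duty cycle. Equations (\ref{T}) and (\ref{R}) do not describe the limit
$t\to\infty$ at fixed $n$. For an unmodulated drive we prove only the
bound (\ref{lower}), which need not be sharp in that case. Finally, we
assume an ideal laser and a single-mode model with coupling linear in
$x$. In a device these assumptions limit the usable power, since the
static displacement and $\Omega$ both grow with $n$.

\section{Conclusions}

We have calculated the reflection and transmission of a strongly driven
optomechanical cavity without assuming weak coupling. When the detuning
is switched between the two flanks of the resonance with a suitable
period and duty cycle, the mean-field coefficients become exact at high
power, for any coupling, damping and temperature. A symmetric cavity
then becomes transparent. Among coherent waveforms with comparable peak
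and mean powers, the least possible reflection falls with the input
power with exponent $2/7$, and the switched drive comes arbitrarily
close to this exponent.

\end{document}
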